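\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Real}{Re}

\title{\bf Horizon Constraints, Positive Energy,\\ and Black Hole Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Symmetry arguments for black hole entropy rest on the Cardy formula, which depends on the energy of a ground state. Derivations based on horizon constraints have had to assume a value for this energy, and to supply either a normalization of modes or a temperature. I show that the energy can be computed. Exchanging Euclidean time with the azimuthal angle turns an axisymmetric stretched horizon into a thin tube, and I prove an asymptotically sharp, lapse-weighted positive energy theorem for the interior of such a tube. The theorem holds in every dimension $D\ge3$, for any cosmological constant and any matter obeying the dominant energy condition. The interior may be any compact spin manifold, and need have no symmetry. Given modular invariance, vacuum dominance, and the correct classical limit, the number of states that satisfy the horizon constraint is then $\exp\{(1+o(1))A/4\hbar G\}$, independent of the profile of the stretched horizon. No choice of modes is made, and the Hawking temperature is not an input.
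\end{abstract}

\section{Introduction}

The Bekenstein-Hawking entropy \cite{Bekenstein,Hawking}
\begin{equation}
S=\frac{A}{4\hbar G}
\label{BH}
\end{equation}
has been recovered from microscopic models that have almost nothing in common. It is natural to suspect that they agree because they share a classical limit. If so, we should be able to point to a property of classical general relativity that fixes the number $1/4$.

Carlip has proposed that this property is a symmetry \cite{Carlip06}. In his approach the presence of a black hole is imposed by constraints on a ``stretched horizon,'' one of which makes the ratio $\vartheta/\kappa$ of expansion to surface gravity small. In two-dimensional dilaton gravity these constraints give the diffeomorphism algebra a central charge, and the Cardy formula then yields (\ref{BH}). The program has since gone well beyond two dimensions. There is a BMS$_3$ version for general nonexpanding horizons \cite{Carlip20}, and there are pairs of Virasoro algebras for the Kerr black hole \cite{HHPS} and for axisymmetric Killing horizons in any dimension \cite{Chen,CS}.

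Two steps in these derivations are not settled by the algebra. The first is a normalization. The modes of \cite{Carlip06} are periodic in the dilaton, with period equal to its horizon value $A_+$. A period $P$ would multiply the entropy by $\sqrt{P/A_+}$ (see also \cite{KKP}). Later treatments instead take temperatures from the behavior of fields on the black hole background \cite{HHPS,Chen}. The second step concerns the ground state. The Cardy formula involves $c_{\rm eff}=c-24\Delta_0$, where $\Delta_0$ is the lowest conformal weight, and the algebra determines only $c$. Whether $\Delta_0$ vanishes was posed as an open question in one of the first papers on the subject \cite{Carlip99}, and it remains an assumption in the work just cited.

In this paper I remove both steps, by computing the ground state energy directly in general relativity without any dimensional reduction. The coefficient in (\ref{BH}) appears as the sharp constant in a positive energy theorem. That theorem is proved in section \ref{ground}. The passage from it to a count of states uses three hypotheses about the quantum theory, which I state in section \ref{constraints} and do not prove. They are the ones that underlie any semiclassical use of the Cardy formula, and none of them contains an adjustable number.

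\section{Modular invariance and state-counting}

It helps to recall which parts of Cardy's argument \cite{Cardy} need conformal symmetry. Set $\hbar=1$, and put a theory on a circle of length $L$ at inverse temperature $\beta$. Its partition function is associated with a torus, and either cycle of the torus can serve as Euclidean time. If the two choices agree, then
\begin{equation}
\Tr e^{-\beta\hat E_L}=\Tr e^{-L\hat E_\beta},
\end{equation}
where $\hat E_\beta$ is the Hamiltonian on a circle of length $\beta$. For $L\gg\beta$ the right-hand side is dominated by the lowest eigenvalue $E_0(\beta)$, so
\begin{equation}
\ln Z\approx -L\,E_0(\beta).
\label{swap}
\end{equation}
Conformal symmetry enters only now, to tell us that $E_0=-\pi c_{\rm eff}/6\beta$. A Legendre transformation gives the familiar result
\begin{equation}
S\approx2\pi\sqrt{\frac{c_{\rm eff}\Delta}{6}}+2\pi\sqrt{\frac{c_{\rm eff}\bar\Delta}{6}} .
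\label{Cardy}
\end{equation}

The Virasoro algebra is thus a means of finding $E_0$, and an incomplete one. Liouville theory, for instance, has $c_{\rm eff}=1$ however large $c$ may be \cite{Carlip98}. In gravity there is a more direct means. The energy $E_0$ is of order $1/G$, so it should be the minimum of a \emph{classical} Hamiltonian.

This idea is well established at infinity. In Strominger's treatment of the BTZ black hole \cite{Strominger}, the ground state is anti-de Sitter space. Correa, Mart\'{\i}nez, and Troncoso rewrote the Cardy formula in terms of the mass of a soliton \cite{CMT}. Shaghoulian extended the method to higher-dimensional black branes and to nonconformal examples that include Rindler space \cite{Shag1,Shag2}. For anti-de Sitter branes, the claim that the soliton has least energy is the Horowitz-Myers conjecture \cite{HM}, whose Riemannian form was proved by Brendle and Hung \cite{BrendleHung}. Closest to the present work, Banihashemi, Shaghoulian, and Shashi have exchanged cycles among explicit flat solutions at a finite boundary \cite{BSS}. To use the idea at a general horizon we need more: it must apply to curved horizons, including spheres, and we must show that no competing configuration has lower energy.

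\section{The (2+1)-dimensional black hole}

The simplest case already shows where the factor of $1/4$ comes from. Enclose a (2+1)-dimensional spacetime in a wall with a fixed flat metric. With the standard Gibbons-Hawking-York boundary term and no subtraction, the Hamiltonian is the Brown-York energy \cite{BY}
\begin{equation}
E=-\frac{1}{8\pi G}\oint k ,
\end{equation}
where $k$ is the extrinsic curvature of the spatial boundary. For time-symmetric data with $\Lambda=0$ and nonnegative energy density, the spatial curvature is nonnegative. The Gauss-Bonnet theorem then gives $\oint k\le2\pi$, with equality for a flat disk. Hence $E_0=-1/4G$, and (\ref{swap}) becomes $\ln Z\approx L/4G$.

For $\Lambda=-1/\ell^2$, the natural candidate is a hyperbolic disk of circumference $\beta=2\pi\rho$. If we accept it as the ground state, we find
\begin{equation}
\ln Z\approx\frac{L}{4G}\sqrt{1+\rho^2/\ell^2},\qquad
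S=(1-\beta\partial_\beta)\ln Z\approx\frac{L}{4G\sqrt{1+\rho^2/\ell^2}} .
\end{equation}
A wall at radius $r$ around a BTZ black hole has $L=2\pi r$ and $1+\rho^2/\ell^2=r^2/r_+^2$, so this is the correct entropy $2\pi r_+/4G$.

Notice that as $\rho\to0$ the wall becomes a stretched horizon, a proper distance $\rho$ from the true one, and $\Lambda$ drops out. The energy of a very thin tube is insensitive to the details of the theory. In higher dimensions the Gauss-Bonnet theorem is no longer available, and the tube can contain gravitational waves, black holes, and complicated topology. We shall see that none of these lowers the limiting energy.

\section{Horizons and constraints}\label{constraints}

Consider Einstein gravity in $D=n+1\ge3$ dimensions, with cosmological constant $\Lambda$ and minimally coupled matter obeying the dominant energy condition. The matter satisfies Dirichlet conditions compatible with its vacuum, with no chemical potentials. The first horizon constraint fixes the intrinsic geometry of the stretched horizon, which I shall also call the wall. In Euclidean signature,
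\begin{equation}
ds^2=b^2d\tau^2+N^2d\phi^2+\gamma,\qquad \tau\sim\tau+\beta,\quad\phi\sim\phi+2\pi,\quad\beta=2\pi\rho .
\label{wall}
\end{equation}
Here $N^2d\phi^2+\gamma$ is a smooth axisymmetric metric on a closed connected spin manifold $\mathcal H$, the cross-section of the horizon. The metric $\gamma$ and the functions $N$ and $b$ live on the space of orbits $B_+$. This is a compact manifold whose boundary, if any, is the axis $N=0$. The area of $\mathcal H$ is
\begin{equation}
A=2\pi\int_{B_+}N .
\end{equation}
Every axisymmetric two-sphere has a metric of this form, so the Kerr-Newman horizons are included. So are round spheres and uniform black strings in any dimension.

The function $b>0$ is smooth on $\mathcal H$ and otherwise arbitrary. It describes the profile of the stretched horizon. Indeed, a surface at a small proper distance $\rho b$ from a nonextremal horizon has, to leading order and in corotating coordinates, the Lorentzian form of (\ref{wall}), with time normalized so that the surface gravity is $\kappa=1/\rho$. From now on $\kappa$ is simply shorthand for $1/\rho$.

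With $\tau$ as time, the Hamiltonian is $E=-(8\pi G)^{-1}\oint_{\mathcal H}bk$, where $k$ is the mean curvature along the outward normal $\nu$ of the wall. Now $bk$ is the expansion of the null vector $\partial_t+b\nu$, so the mean expansion is $\vartheta=-8\pi GE/A$. Following \cite{Carlip06}, our second constraint is that this be small compared with the surface gravity:
\begin{equation}
|\vartheta|\le\epsilon\kappa,\qquad\text{or equivalently}\qquad \beta|E|\le\epsilon\,\frac{A}{4G} .
\label{hc}
\end{equation}
We wish to find the number $\mathcal N_\epsilon$ of eigenstates of $\hat E$ that obey (\ref{hc}).

The action depends covariantly on the metric (\ref{wall}), so we may equally well take $\phi$ as time. The lapse is then $N$, and the circle of length $\beta$ is part of space. If there is an axis, the meridians $\phi=0$ and $\phi=\pi$ join to form a smooth closed manifold $B$, a great circle in the Schwarzschild case. We extend $b$ by reflection and set $N=0$ on the second meridian, since our Hamiltonian evolves only the first. If there is no axis, we take $B=B_+$. In either case a complete spatial section of the wall is the thin tube $\Sigma_\rho$, where
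\begin{equation}
\Sigma_r=\bigl(S^1\times B,\ r^2b^2d\theta^2+\gamma\bigr),\qquad\theta\sim\theta+2\pi .
\end{equation}

The classical states in this dual channel are initial data that fill the tube. Call a smooth metric $g$ and extrinsic curvature $p$ on a compact connected spin $n$-manifold $M$ \emph{admissible} if the boundary is $\Sigma_\rho$ and
\begin{equation}
\mu-|J|\ge\Lambda\ \ \text{in }M,\qquad H>|\tr_\Sigma p|\ \ \text{on }\Sigma_\rho .
\label{adm}
\end{equation}
Here $2\mu=R+(\tr p)^2-|p|^2$ and $J=\Div(p-g\tr p)$, and $H$ is the mean curvature of the boundary, positive for a Euclidean ball. The first condition follows from the Einstein constraints and the dominant energy condition. The second says that the wall is untrapped, as a surface held outside a black hole should be. A section of a static wall does not expand along the wall, so $k$ is the norm of its mean curvature vector. The Hamiltonian is therefore
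\begin{equation}
K=-\frac{1}{8\pi G}\oint_{\Sigma_\rho}Nk,\qquad k=\sqrt{H^2-(\tr_\Sigma p)^2} .
\label{K}
\end{equation}
Let $K_{\rm cl}$ be its infimum over the admissible data of the theory.

We can now say what is required of the quantum theory. By the semiclassical limit I mean $G\to0$ with the wall geometry and the classical field equations held fixed. Suppose that $E$ and $K$ become self-adjoint operators, with $\hat E$ independent of $\beta$, and that $Z=\Tr e^{-\beta\hat E}$ and $\tilde Z=\Tr e^{-2\pi\hat K}$ are finite. Let $K_0$ be the lowest eigenvalue of $\hat K$. I assume the following.
\begin{itemize}
\item[(Q1)] \emph{Modular invariance.} For each small $\beta$, $G(\ln Z-\ln\tilde Z)\to0$ as $G\to0$.
\item[(Q2)] \emph{The classical limit.} For each small $\beta$, $G(K_0-K_{\rm cl})\to0$ as $G\to0$.
\item[(Q3)] \emph{Vacuum dominance.} $\displaystyle\lim_{\beta\to0}\,\limsup_{G\to0}\,G\ln\Tr e^{-2\pi(\hat K-K_0)}=0$.
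\end{itemize}
The last hypothesis is mild. The logarithm in (Q3) is at most the thermal entropy of the dual channel, and the area of $\Sigma_\rho$ goes to zero with $\beta$. So (Q3) holds if entropy is bounded by \emph{any} fixed multiple of area in Planck units.

\section{Horizon constraints and the ground state}\label{ground}

What remains is a problem in classical geometry. The result is the following.

\medskip\noindent{\bf Theorem 1.} {\it Let $(B,\gamma)$ be a closed connected spin manifold of dimension $n-2\ge0$. Let $b>0$ be smooth and $N\ge0$ Lipschitz on $B$, and let $\Lambda$ be real. There is a constant $C$, depending only on these data, such that for all sufficiently small $\rho$, every admissible data set obeys
\begin{equation}
\oint_{\Sigma_\rho}Nk\le2\pi\int_BN+\frac{C}{|\ln\rho|},
\label{upper}
\end{equation}
while some admissible vacuum data set obeys
\begin{equation}
\oint_{\Sigma_\rho}Nk\ge2\pi\int_BN-C\rho^2 .
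\label{lower}
\end{equation}}

\noindent Lengths are measured in a fixed unit set by $\mathcal H$. Below, $C$ may change from line to line, but it never depends on $\rho$ or on the interior data.

Bounds on the unweighted integral $\oint k$ have a substantial history. Shi and Tam \cite{ShiTam} and Liu and Yau \cite{LiuYau} treated convex boundaries. Chen, Liu, Shi, and Zhu found the optimal bound for flat product two-tori \cite{CLSZ}, and Wang studied flat tori with $\Lambda<0$ \cite{Wang}. Bounds for general boundaries are due to B\"ar \cite{Bar} and to Frenck, Hanke, and Hirsch \cite{FHH}, with spacetime versions by Raulot \cite{Raulot} and Chow \cite{Chow}. A spherical horizon, though, forces us to use a nonconstant lapse. We must show that energy cannot be lowered by moving mean curvature to where $N$ is large, and we need the exact limiting constant. I am not aware of an earlier bound of this kind. The proof borrows several tools from these papers, as I indicate along the way.

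\paragraph{Removing the extrinsic curvature.}
We begin with Jang's equation, used as in \cite{SY,LiuYau}. I keep the regulator finite, in the spirit of \cite{BrendleWang}, so that no restriction on dimension is needed. For a function $f$ on $M$, let
\[
W=\sqrt{1+|\nabla f|^2},\qquad v=\nabla f/W,\qquad h=\nabla^2f/W,\qquad\bar g=g+df^2 .
\]
Since $H>|\tr_\Sigma p|$, the Dirichlet problem
\begin{equation}
\tr_{\bar g}(h-p)=tf,\qquad f|_{\Sigma_\rho}=0
\label{jang}
\end{equation}
has a smooth solution for each $0<t\le1$ (see \cite{AEM}, Theorem 3.1, and \cite{Eichmair}, section 2).\footnote{The estimates behind this result hold in any dimension. The maximum principle bounds $t|f|$. Large multiples of $\pm$ the distance to the boundary are barriers, by the second condition in (\ref{adm}). Differentiating (\ref{jang}) along $\nabla f$ bounds $t|\nabla f|$ at an interior maximum of $|\nabla f|$. The continuity method, applied to $sp$ with $0\le s\le1$, then gives the solution.}

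The metric $\bar g$ is that of the graph of $f$ in $M\times\mathbb R$. Set $q=h(v,\cdot)=d\ln W$, $a=p(v,\cdot)$, and $X=q-a$. With traces, norms, and divergences taken using $\bar g$,
\begin{align*}
\bar R&=R+|h|^2+(\tr h)^2+2|q|^2-2\Div q+2v(\tr h),\\
\Div a&=J(v)+v(\tr p)+2\langle a,q\rangle+\langle h,p\rangle-p(v,v)\tr h,\\
R&=2\mu+|p|^2+2|a|^2-(\tr p)^2-2p(v,v)\tr p .
\end{align*}
The first line combines the Gauss equation with the Jacobi equation for $1/W$. The other two are the definitions of $J$ and $\mu$, split into parts tangent and normal to the graph. Combining them and using (\ref{jang}), we obtain the Schoen-Yau identity \cite{SY,BK} in the form
\begin{equation}
\bar R=2\bigl(\mu-J(v)\bigr)+|h-p|^2+2|X|^2-2\Div X+t^2f^2+2tf\tr_gp+2t\,v(f) .
\end{equation}
Note that $v(f)\ge0$, $|v|_g\le1$, and $|df|_{\bar g}\le1$.

Given $\delta>0$, let $\eta=\zeta(\delta f)$. Here $\zeta$ takes values in $[0,1]$, equals one near zero, is supported in $(-2,2)$, and has $|\zeta'|\le1$. Then $\eta=1$ near the boundary and $|d\eta|_{\bar g}\le\delta$. Since $|f|\le2/\delta$ wherever $\eta\ne0$, we can choose $t$ so small that
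\begin{equation}
\bar R\ge2\Lambda-\delta+2|X|^2-2\Div X\qquad\text{on the support of }\eta .
\label{Rbar}
\end{equation}

On the boundary $\nabla f=f_\nu\nu$. The unit normal and mean curvature for $\bar g$ are thus $\bar\nu=\nu/W$ and $\bar H=H/W$, and $\tr_\Sigma h=f_\nu H/W$. By (\ref{jang}), $X(\bar\nu)=f_\nu(h-p)(\bar\nu,\bar\nu)=-f_\nu\tr_\Sigma(h-p)$. Since $W^2-f_\nu^2=1$, it follows that
\begin{equation}
\bar H-X(\bar\nu)=WH-f_\nu\tr_\Sigma p\ \ge\ k .
\label{Hbar}
\end{equation}

\paragraph{A collar.}
The function $k$ may be very uneven, and we next smooth it by the quasi-spherical method of \cite{Bartnik,ShiTam}. Attach to $(M,\bar g)$ a collar $r\ge\rho$ with metric
\begin{equation}
u^2dr^2+r^2b^2d\theta^2+\gamma,\qquad u=1/w .
\end{equation}
The leaf $\Sigma_r$ has mean curvature $H_r=w/r$, and this is its only nonzero principal curvature. Its area element is $r\,d\Omega$, with $d\Omega=b\,d\theta\,d{\rm vol}_\gamma$. Its scalar curvature $R_\Sigma=R_\gamma-2\Delta_\gamma b/b$ does not depend on $r$. If $\Delta_r$ is the Laplacian of the leaf, the collar has scalar curvature
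\[
R_\Sigma-2w\,\partial_rH_r-2H_r^2-2w\Delta_ru=R_\Sigma-\frac{2w}{r^2}\bigl(r\partial_rw+r^2\Delta_ru\bigr).
\]
We make this equal to $R_\Sigma$ by solving
\begin{equation}
r\partial_rw=-r^2\Delta_ru=r^2\Div(w^{-2}\nabla w),\qquad w|_{r=\rho}=\rho k .
\label{flow}
\end{equation}
By the maximum principle, $w$ stays between its positive initial bounds. The equation is therefore uniformly parabolic on bounded intervals of $r$, and has a smooth solution for all $r\ge\rho$. Observe that
\begin{equation}
\oint_{\Sigma_r}NH_r=\int Nw\,d\Omega ,
\end{equation}
and that $\int w\,d\Omega$ is independent of $r$. Finally, fix a constant $m>0$ with $4m^2\ge-2\Lambda$ and $4m^2\ge-R_\Sigma$.

\paragraph{A spinor inequality.}
Stop the collar at a leaf $\Sigma_r$, and call the glued manifold $M_r$. Take Clifford multiplication to be skew-Hermitian. The spinor bundle on $\Sigma_r$ splits into subbundles $\mathbb S^\pm$, on which the outward normal acts as $\pm i$. These are exchanged by the self-adjoint boundary Dirac operator $\mathcal D=\sum_a\nu\cdot e_a\cdot\nabla^\Sigma_a$. I claim that for any section $\xi$ of $\mathbb S^+$, and any splitting $\mathcal D\xi=\sigma_1+\sigma_2$,
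\begin{equation}
\oint_{\Sigma_r}H_r|\xi|^2\le4\oint_{\Sigma_r}\frac{|\sigma_1|^2}{H_r}+4\|\sigma_2\|\,\|\xi\|+2m\|\xi\|^2 ,
\label{spin}
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\Sigma_r)$. This interpolates between an inequality of Hijazi and Montiel \cite{HijaziMontiel}, which has the constant we need, and one of B\"ar \cite{Bar}, which remains useful where $H_r$ is small.

To prove it, we use the boundary value problem of \cite{Bar},
\begin{equation}
D\Psi=im\Psi\ \ \text{in }M_r,\qquad\Psi_+=\xi\ \ \text{on }\Sigma_r ,
\end{equation}
with $\Psi$ continuous across $\Sigma_\rho$. Both the boundary condition and the transmission condition are elliptic. The problem is therefore Fredholm on $H^1$ spinors, and its cokernel is the kernel of the adjoint problem \cite{BB}. Green's formula gives
\begin{equation}
2m\int_{M_r}|\Psi|^2=\|\xi\|^2-\|\Psi_-\|^2 ,
\label{green}
\end{equation}
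so the kernel is trivial. The same calculation applies to the adjoint problem $D\Psi=-im\Psi$, $\Psi_-=0$. A solution therefore exists, and by (\ref{green}) it has $\|\Psi_-\|\le\|\xi\|$ and $\int|\Psi|^2\le\|\xi\|^2/2m$.

Let $\Phi=\eta\Psi$, with $\eta=1$ on the collar. Apply the integrated Lichnerowicz formula to the two pieces of $M_r$ and add. The terms in $\mathcal D$ cancel on $\Sigma_\rho$, leaving
\begin{multline}
\oint_{\Sigma_r}\Bigl(\langle\mathcal D\Psi,\Psi\rangle-\tfrac12H_r|\Psi|^2\Bigr)\\
=\int_{M_r}\Bigl(|\nabla\Phi|^2+\tfrac14R_{M_r}|\Phi|^2-|D\Phi|^2\Bigr)+\tfrac12\oint_{\Sigma_\rho}(\bar H-k)|\Psi|^2 .
\label{lich}
\end{multline}
Insert (\ref{Rbar}) and integrate the divergence by parts. The coefficient on $\Sigma_\rho$ becomes $\bar H-X(\bar\nu)-k$, which is nonnegative by (\ref{Hbar}). In the bulk, the terms in $X$ appear in the combination
\[
|\nabla\Phi|^2+\Real\langle\nabla_X\Phi,\Phi\rangle+\tfrac12|X|^2|\Phi|^2\ge0 .
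\]
Since $|D\Phi|\le(m+\delta)|\Psi|$, the right-hand side of (\ref{lich}) is at least
\[
-\bigl(m^2+\tfrac14\delta+(m+\delta)^2\bigr)\int_{M_r}|\Psi|^2\ \ge\ -\bigl(m+O(\delta)\bigr)\|\xi\|^2 ,
\]
where the $O(\delta)$ term depends only on $m$ and $\delta$. Hence
\begin{equation}
\oint_{\Sigma_r}H_r\bigl(|\xi|^2+|\Psi_-|^2\bigr)\le4\Real\oint_{\Sigma_r}\langle\sigma_1+\sigma_2,\Psi_-\rangle+\bigl(2m+O(\delta)\bigr)\|\xi\|^2 .
\end{equation}
Now use $4|\sigma_1||\Psi_-|\le H_r|\Psi_-|^2+4|\sigma_1|^2/H_r$, and apply the Cauchy-Schwarz inequality to the term in $\sigma_2$. This eliminates $\Psi$. The collar does not depend on $\delta$, so we may let $\delta\to0$, and (\ref{spin}) follows.

\paragraph{Test spinors.}
Using a partition of unity, choose finitely many sections $s_j$ of $\mathbb S^+$ over $\{\theta=0\}$ with $\sum|s_j|^2=1$. Extend them by the lift of the rotation $\partial_\theta$. On such sections $\mathcal D$ reduces to the Dirac operator along $B$ plus Clifford multiplication by $\nu\cdot db/2b$. Thus $\sum|\mathcal Ds_j|^2\le C$, independently of $r$. Since $B$ has only finitely many spin structures, $C$ can also be taken independent of $M$.

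After a full rotation the $s_j$ return to themselves up to a common sign. Suppose first that the sign is negative. For a real function $\chi$, the spinors $\xi_{j\pm}=\chi\,e^{\pm i\theta/2}s_j/\sqrt2$ are single-valued. Split $\mathcal D\xi_{j\pm}$ as
\[
\sigma_1=\frac{e^{\pm i\theta/2}}{\sqrt2}\,\nu\cdot\Bigl(d\chi\pm\frac{i\chi}{2rb}\,e_\theta\Bigr)\cdot s_j,\qquad
\sigma_2=\frac{e^{\pm i\theta/2}}{\sqrt2}\,\chi\,\mathcal Ds_j .
\]
When we sum over $j$ and the two signs, the cross terms cancel, and
\[
\sum|\xi|^2=\chi^2,\qquad\sum|\sigma_1|^2=|d\chi|^2+\frac{\chi^2}{4r^2b^2},\qquad\sum\|\sigma_2\|\,\|\xi\|\le C\|\chi\|^2 .
\]
If the sign is positive we omit the phases, which only removes the term $\chi^2/4r^2b^2$. In both cases (\ref{spin}) gives
\begin{equation}
\int\chi^2\Bigl(w-\frac{u}{b^2}\Bigr)d\Omega\le4r^2\int u\,|d\chi|^2\,d\Omega+Cr\int\chi^2\,d\Omega
\label{scalar}
\end{equation}
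on every leaf. This inequality is all that we shall use of the interior.

\paragraph{A monotone quantity.}
Set $\alpha=\rho^{1/4}$. By mollifying $N$ and adding a constant, we obtain a smooth function $\tilde N$ on $B$ with
\[
N+\alpha\le\tilde N\le N+C\alpha,\qquad|d\tilde N|\le C,\qquad|\Delta_r\tilde N|\le C/\alpha .
\]
In (\ref{scalar}), choose
\begin{equation}
\chi^2=\frac{\tilde Nb}{b+u} .
\end{equation}
The point of this choice is that the left-hand side becomes linear in $w$, because $\chi^2(w-u/b^2)=\tilde N(w-1/b)$. For the right-hand side, note that
\[
2\,d\chi=\chi\Bigl(\frac{d\tilde N}{\tilde N}+\frac{u\,db}{b(b+u)}-\frac{du}{b+u}\Bigr),\qquad u\chi^2\le\tilde Nb .
\]
Since $b$ is bounded above and away from zero,
\[
4u|d\chi|^2\le C\Bigl(\frac1\alpha+\frac{u|du|^2}{(1+u)^3}\Bigr).
\]

We have no pointwise control of the last term. Its integral, however, is the rate of change of a bounded quantity. By (\ref{flow}),
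\begin{equation}
\mathcal W=\int\frac{d\Omega}{1+w}\quad\text{obeys}\quad
r\frac{d\mathcal W}{dr}=r^2\int\frac{u^2\Delta_ru}{(1+u)^2}\,d\Omega=-2r^2\int\frac{u|du|^2}{(1+u)^3}\,d\Omega .
\end{equation}
Inequality (\ref{scalar}) therefore reads
\begin{equation}
\int\tilde Nw\,d\Omega-2\pi\int_B\tilde N\le C\Bigl(-r\frac{d\mathcal W}{dr}+\frac{r^2}{\alpha}+r\Bigr).
\end{equation}
Whatever the initial data may be, $0<\mathcal W<\int d\Omega$. By the mean value theorem in the variable $\ln r$, there is a radius $r_1$ between $\rho$ and $\sqrt\rho$ at which $-r\,d\mathcal W/dr\le C/|\ln\rho|$. On that leaf,
\begin{equation}
\int\tilde Nw\,d\Omega\,\Big|_{r_1}\le2\pi\int_BN+\frac{C}{|\ln\rho|} .
\label{good}
\end{equation}

\paragraph{Keeping track of the lapse.}
We must still carry (\ref{good}) back to $r=\rho$. The weighted integral is not conserved, and the diffusion in (\ref{flow}) is arbitrarily fast where $w$ is small. Such regions hold very little mean curvature, though, and we can discount them. For $w>0$ define
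\[
F(w)=w-\alpha\arctan(w/\alpha),\qquad Q(w)=\alpha^{-1}\arctan(w/\alpha).
\]
Then $F$ is convex, $0\le w-F\le\pi\alpha/2$, $Q'=F'/w^2$, and $0\le Q\le\pi/2\alpha$. From (\ref{flow}),
\[
r\partial_rF=r^2\Delta_rQ-r^2F''w^{-2}|dw|^2\le r^2\Delta_rQ .
\]
Multiply by the nonnegative function $Y=\max\tilde N-\tilde N$ and integrate by parts:
\[
r\frac{d}{dr}\int YF\,d\Omega\le r^2\int Q\,\Delta_rY\,d\Omega\le\frac{Cr^2}{\alpha^2} .
\]
Between $\rho$ and $r_1$, the integral $\int Yw\,d\Omega$ can thus increase by at most $C(\alpha+r_1^2/\alpha^2)\le C\rho^{1/4}$. Since $\int w\,d\Omega$ is conserved, $\int\tilde Nw\,d\Omega$ can decrease by at most the same amount. Hence
\[
\oint_{\Sigma_\rho}Nk\le\int\tilde Nw\,d\Omega\,\Big|_{\rho}\le\int\tilde Nw\,d\Omega\,\Big|_{r_1}+C\rho^{1/4},
\]
and together with (\ref{good}) this proves (\ref{upper}).

\paragraph{A trial state.}
To prove (\ref{lower}), fill the thin circle with a disk. Take $p=0$ and
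\[
g_0=b^2(dr^2+r^2d\theta^2)+\gamma,\qquad r\le\rho .
\]
The boundary is $\Sigma_\rho$, with mean curvature $1/\rho b$. The scalar curvature is a function on $B$ that does not depend on $\rho$. Now let $g=\omega^{4/(n-2)}g_0$, or $g=e^{2(\omega-1)}g_0$ if $n=2$, with $\omega=1$ on the boundary. The vacuum constraint $R=2\Lambda$ takes the form $\Delta_{g_0}\omega=U(y,\omega)$, where $y\in B$ and $U$ is smooth for $\omega>0$ and independent of $\rho$.

The functions $\omega_\pm=1\pm C'(\rho^2-r^2)$ have $\Delta_{g_0}\omega_\pm=\mp4C'/b^2$. Choose $C'$ so that $4C'/b^2\ge|U|$ for $1/2\le\omega\le2$. For small $\rho$, the $\omega_\pm$ are then a supersolution and a subsolution, so there is a smooth solution between them. Its normal derivative at the boundary is $O(\rho)$. Thus $k=1/\rho b+O(\rho)>0$, and integration over $\Sigma_\rho$ gives (\ref{lower}). This completes the proof of Theorem~1.

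\section{Counting the states}

Since $A=2\pi\int_BN$, Theorem 1 and equation (\ref{K}) tell us that
\begin{equation}
-2\pi K_{\rm cl}=\frac{A}{4G}\Bigl(1+O\bigl(1/|\ln\rho|\bigr)\Bigr).
\label{Kcl}
\end{equation}
Write $S_0=A/4G$. We have $\ln\tilde Z=-2\pi K_0+\ln\Tr e^{-2\pi(\hat K-K_0)}$. So by (Q1)--(Q3), for any $\delta>0$,
\begin{equation}
e^{(1-\delta)S_0}\le Z(\beta)\le e^{(1+\delta)S_0}
\label{Z}
\end{equation}
for each sufficiently small $\beta$, once $G$ is small enough.

No saddle point approximation is needed to turn this into a count. Take $\delta<\epsilon/5$. Each state that obeys (\ref{hc}) contributes at least $e^{-\delta S_0}$ to $Z(\delta\beta/\epsilon)$, so
\[
\mathcal N_\epsilon\le e^{(1+2\delta)S_0} .
\]
In the other direction, the states with $\beta E>5\delta S_0$ contribute at most $e^{-5\delta S_0/2}Z(\beta/2)$ to $Z(\beta)$. Those with $\beta E<-5\delta S_0$ contribute at most $e^{-5\delta S_0}Z(2\beta)$. By (\ref{Z}), both are vanishing fractions of $Z(\beta)$ as $G\to0$. The remaining states obey (\ref{hc}), and each contributes at most $e^{5\delta S_0}$. Hence
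\[
\mathcal N_\epsilon\ge\tfrac12e^{(1-6\delta)S_0} .
\]
Restoring $\hbar$, we have the main result.

\medskip\noindent{\bf Theorem 2.} {\it In any quantum theory that satisfies {\rm(Q1)--(Q3)}, for any stretched horizon {\rm(\ref{wall})} and any $\epsilon>0$, the number of states that obey the horizon constraint $|\vartheta|\le\epsilon\kappa$ satisfies
\begin{equation}
\ln\mathcal N_\epsilon=\frac{A}{4\hbar G}\bigl(1+o(1)\bigr),
\label{main}
\end{equation}
where the error vanishes when we take first $G\to0$ and then $\beta\to0$.}
\medskip

Neither $\epsilon$ nor the profile $b$ survives in (\ref{main}). Within this class of stretched horizons, that settles the question raised in \cite{Carlip06} of how much the entropy depends on the choice. The lower bound on $\mathcal N_\epsilon$ shows that there are enough states to account for (\ref{BH}). The upper bound is also holographic in character: as $\beta\to0$ the window (\ref{hc}) comes to include any fixed range of expansions, so no such range holds more states.

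As a check on (Q2) and (Q3), consider the Euclidean Schwarzschild solution inside a wall of radius $R$ \cite{York}, with $x=1-r_+/R$ and $\beta=4\pi r_+\sqrt x$. In the dual channel it is a bubble of Witten's type \cite{Witten}. The principal curvatures of the wall are $r_+/2R^2\sqrt x$ along the thermal circle and $\sqrt x/R$ along the sphere, which gives
\[
-2\pi K=\frac{A}{4G}(1-x^2),\qquad-I+2\pi K=\frac{A}{2G}\,x(1-x),
\]
where $I$ is the Euclidean action. As the wall approaches the horizon, the first quantity tends to the extreme value (\ref{Kcl}). The second, which is the semiclassical entropy of the dual channel, tends to zero.

The argument extends to dilaton gravity in $D\ge3$, with Lagrangian $\mathcal F(\varphi)R/16\pi G+\cdots$ and $\mathcal F>0$. We need only assume that in the Einstein frame $\varphi$ has a nonnegative kinetic term and a potential bounded below. Fix $\varphi$ on the wall to be an axisymmetric function on $\mathcal H$. The rescaling $g\to\mathcal F^{2/(D-2)}g$ preserves the form (\ref{wall}), and the energy condition in (\ref{adm}) holds for a suitable $\Lambda$. In the trial state we take $\varphi$ constant on each disk, which changes only the function $U$. The area in (\ref{main}) is then the Einstein-frame area $\oint\mathcal F\,dA$, so we obtain the Wald entropy \cite{Wald}.

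Finally, we can recover the Cardy formula in its usual form. Take $b=1$ and a cross-section $S^1\times B$, where the circle has radius $\lambda$ and $B$ has volume $V$. A conformal theory does not fix the size of its torus. Let us therefore treat $\lambda$ as a free constant, and give the wall a fixed tension, written as $V/16\pi G\rho_0$ per unit length. The dimensionless energy that plays the role of $L_0+\bar L_0-c/12$ is then
\begin{equation}
\mathcal E=\lambda E+\frac{V\lambda^2}{8G\rho_0}=\frac{V}{8G}\Bigl(\frac{\lambda^2}{\rho_0}-2\lambda z\Bigr),\qquad z=\frac{1}{2\pi V}\oint k ,
\end{equation}
and its infimum over $\lambda$ and over admissible data defines $-c_{\rm eff}/12$.

Using (\ref{spin}) with our test spinors, but now with $\chi=1$ and $\sigma_1=0$, we find $z\le2+C\lambda$ for every $\lambda$. For small $\rho_0$ this makes $\mathcal E\ge0$ when $\lambda\ge8\rho_0$. For $\lambda\le8\rho_0$, Theorem 1 gives $z\le1+C/|\ln\rho_0|$, while $\mathcal E\ge-V\rho_0z^2/8G$. The trial state at $\lambda=\rho_0$ attains this bound to leading order, so
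\begin{equation}
c_{\rm eff}=\frac{3\rho_0V}{2G}\Bigl(1+O\bigl(1/|\ln\rho_0|\bigr)\Bigr).
\label{ceff}
\end{equation}
This is the Brown-Henneaux central charge \cite{BrownHenneaux} with the anti-de Sitter radius replaced by $\rho_0$, and $G$ by $G/V$. In three dimensions it matches the near-horizon value that has been inferred from black hole thermodynamics with conformal boundary conditions \cite{AGM,BSS}. Like the central charge of \cite{Carlip06}, it is a stretching parameter times a transverse volume, but it already includes the contribution of $\Delta_0$. A nonexpanding, nonrotating state with $\lambda\gg\rho_0$ has $\Delta=\bar\Delta\approx V\lambda^2/16G\rho_0$, and (\ref{Cardy}) gives
\begin{equation}
S\approx4\pi\sqrt{\frac{\rho_0V}{4G}\cdot\frac{V\lambda^2}{16G\rho_0}}=\frac{2\pi\lambda V}{4G}=\frac{A}{4G} .
\end{equation}

\section{Open questions}

Several technical extensions would be useful.
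\begin{enumerate}
\item The logarithmic error in (\ref{upper}) comes from the mean value theorem, and I do not expect it to be optimal. The trial state suggests an error of order $\rho^2$. A bound of that strength would be a first step toward counting states in much narrower windows of the expansion.
\item The proof needs a spin structure and an untrapped wall, and the dual channel needs a hypersurface-orthogonal rotation of $\mathcal H$. A higher-dimensional horizon with several angular momenta will generally introduce a shift vector as well as a lapse.
\item The count includes all angular momenta compatible with the wall geometry. Resolving it by angular momentum or charge would require chemical potentials. An extension to general higher-curvature theories looks harder, since they need not obey a positive energy theorem.
\end{enumerate}

Two further questions are more basic. The first is the status of (Q1)--(Q3). The exchange of $\tau$ and $\phi$ is an exact symmetry of the classical action, but I have not constructed a quantum theory that preserves it. The untrapped condition is imposed in the dual channel, and its compatibility with the exchange is part of what is assumed. Theorem 2 can be read as a test: a quantization of general relativity that gives a different entropy must violate one of these three hypotheses.

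The second is the relation to the local symmetries of \cite{Carlip06,Carlip20,HHPS,Chen,CS}. Only the global part of Cardy's argument was used here, and no Virasoro algebra was constructed. If one of the known horizon algebras could be made to act on a phase space that also contains the filled tubes of section \ref{ground}, its central charge could be compared with (\ref{ceff}). The difference would be $24\Delta_0$.

\end{document}
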